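\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\begin{document}

\title[Simple left orderable groups acting on closed manifolds]{Finitely generated simple left orderable groups act minimally on every closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed connected smooth manifold carries a minimal action, by homeomorphisms, of a finitely generated simple group of homeomorphisms of $\R$. This extends results of Hyde, Lodha and Rivas for the circle and the torus. A single group works for all manifolds that can be covered by a given number of discs. Thus one group works for all manifolds up to a given dimension, and for all spheres. The same group has continuum many minimal actions on the circle that lift to the line, and its space of homogeneous quasimorphisms has dimension continuum.
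\end{abstract}

\maketitle

\section{Introduction}

Rhemtulla asked whether a finitely generated simple group can be left orderable. For a countable group, this is the same as acting faithfully on $\R$ by orientation preserving homeomorphisms. Hyde and Lodha \cite{HL1} gave the first examples, and Matte Bon and Triestino \cite{MBT} placed them in a large class of groups that act along suspension flows. Darbinyan and Steenbock \cite{DS} showed that such groups can contain any countable left orderable group.

Hyde, Lodha and Rivas \cite{HLR} found examples that also act minimally on closed manifolds. The groups of their first family act minimally on the $2$-torus. Those of their second family have a minimal action on the circle which lifts to the line. Later, Hyde and Lodha \cite{HL2} obtained finitely presented simple groups with this lifting property. Such a group also acts minimally on every torus, by sliding points along an irrational linear flow. All these actions follow the orbits of a flow without fixed points. We know of no earlier example on the $2$-sphere, or on any closed manifold of nonzero Euler characteristic.

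In this article we remove the restriction on the manifold. A \emph{disc} in a smooth $d$-manifold, $d\geq1$, is a smoothly embedded closed $d$-ball. We say that $M$ is \emph{covered by $n$ discs} if it is the union of the interiors of $n$ discs.

\begin{thm}\label{main}
For each $n\geq 2$ there is a finitely generated simple left orderable group $\Gamma_n$ with the following property. For every closed connected smooth manifold $M$ covered by $n$ discs, there is a faithful action $\rho:\Gamma_n\to\Homeo(M)$ such that:
\begin{enumerate}
\item The closure of $\rho(\Gamma_n)$ contains every diffeomorphism that is smoothly isotopic to the identity. In particular, the action is minimal.
\item No nontrivial element is the identity on a nonempty open set. Each element is a local diffeomorphism outside a compact totally disconnected set.
\item If $M=\mathbf S^1$, then $\rho$ lifts to a faithful action on $\R$.
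\end{enumerate}
\end{thm}

A closed connected $d$-manifold is covered by $d+1$ discs, so we obtain the following.

\begin{cor}\label{cordim}
Every closed connected smooth manifold admits a minimal action of a finitely generated simple left orderable group. The group $\Gamma_n$ has such an action on all of these manifolds of dimension less than $n$.
\end{cor}

The actions can be chosen independently of one another, which gives two further consequences.

\begin{cor}\label{corprod}
The group $\Gamma_n$ acts minimally on every finite product of closed connected manifolds, each of which is covered by $n$ discs. In particular, $\Gamma_2$ acts minimally on every product of spheres of positive dimensions.
\end{cor}

In \cite{HLR}, the lifted circle action provides an action of type (ii) on the line (locally, but not globally, contracting), and hence an unbounded quasimorphism. For $\Gamma_n$ there are as many of these as a countable group can have.

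\begin{cor}\label{corqm}
The group $\Gamma_n$ has continuum many pairwise nonconjugate minimal actions on $\R$ that commute with $x\mapsto x+1$, and these are of type \textup{(ii)}. Its space of homogeneous quasimorphisms has dimension continuum.
\end{cor}

Finitely presented simple groups with infinitely many independent quasimorphisms were found by Caprace and Fujiwara \cite{CaFu}. Those groups have torsion, so they are not left orderable.

In the constructions cited above, simplicity comes from elements with small support. By part (2) of Theorem \ref{main}, our actions have no such elements. Instead we write down a presentation that forces simplicity, in the spirit of small cancellation constructions such as \cite{Schupp}. We then solve the relations in $\Homeo(M)$ by adjusting one generator inside a disc. Several ingredients are adapted from earlier work. Writing a homeomorphism as a commutator by means of an infinite product goes back to Anderson \cite{And}. Calegari and Freedman \cite{CF} encode a sequence of homeomorphisms in finitely many, using shrinking copies. Lemma \ref{extend} is a relative form of the Baire category argument that generic homeomorphisms generate free groups (see \cite{Ghys}).

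We do not prove that a single group works for all closed manifolds at once, since our relations depend on $n$. Also, our presentations are infinite and our actions are only continuous. So we do not recover the finite presentability in \cite{HL2}, or the smoothness of the circle actions in \cite{HLR}.

\begin{conv}
Maps are composed from right to left. We write $[f,g]=fgf^{-1}g^{-1}$ and $\cj{g}{f}=gfg^{-1}$. Diffeomorphisms are $C^\infty$, but $\Diff(M)$ carries the $C^1$ topology unless we say otherwise. For an open set $U$, the group $\Diff(U)$ consists of the diffeomorphisms with compact support in $U$. The circle is $\R/\mathbf Z$.
\end{conv}

\section{The groups}

In this section we define $\Gamma_n$, and reduce the results of the introduction to one proposition.

\subsection{Preliminaries}

Fix $n\geq2$. Let $F$ be the free group on
$$S=\{s\}\cup\{t_j,h_j\mid 1\leq j\leq 12n\}.$$
Divide $\{1,\dots,12n\}$ into three consecutive ranges $I_1,I_2,I_3$ of length $4n$. We define elements of $F$ in \emph{stages} $i=1,2,\dots$, starting from $Q_1=p_1=1$.

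\begin{defn}\label{stagedef}
Stage $i$ takes as input elements $\vartheta_1,\dots,\vartheta_{12n}\in F$. We put
$$A_i=Q_i^{-1}sp_i^{-1}Q_i,\qquad \beta_j=h_j^{-1}[A_i,\vartheta_j]h_j,$$
and, with products taken in increasing order,
$$q_{i+1}=\prod_{j\in I_1}\beta_j,\qquad p_{i+1}=\prod_{j\in I_2}\beta_j,\qquad y_i=\prod_{j\in I_3}\beta_j,\qquad Q_{i+1}=Q_iq_{i+1}.$$
We call $y_i$ the \emph{output} of the stage. The stage is \emph{ordinary} if $\vartheta_j=t_j$ for all $j$.
\end{defn}

We shall be able to prescribe how each output acts. The next definition combines outputs into an element of the normal closure of a given $g$.

\begin{defn}\label{rundef}
Let $c\in\{1,2\}$, and let $g\in F$ have $m$ letters $s^{\pm1}$ in its reduced word. Put $m'=4m(n+1)+1$. A \emph{run for $(g,c)$} consists of the following consecutive ordinary stages:
\begin{enumerate}
\item $m$ stages;
\item two stages, with outputs $u$ and $u'$;
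\item $2m+1$ stages;
\item for each $l=0,\dots,n$, a group of $m'$ stages, the product of whose outputs is denoted by $w_l$.
\end{enumerate}
Put $j_0=c$, and $j_l=l$ for $1\leq l\leq n$. The \emph{result} of the run is
$$v=\prod_{l=0}^n h_{j_l}^{-1}[w_l,\tau]h_{j_l},\qquad\text{where }\ \tau=u^{-1}g^{-1}u'^{-1}g\,u'u.$$
\end{defn}

Enumerate $F=\{g_1,g_2,\dots\}$ and put $R_0=\{1\}$. We arrange the stages in \emph{rounds} $r=1,2,\dots$. Round $r$ begins with one ordinary stage, whose output we call $z_r$. If $g_r\in R_{r-1}$, the round ends there and $R_r=R_{r-1}$. Otherwise it continues as follows.
\begin{enumerate}
\item[(a)] For each $j\leq 12n$, make a run for $(g_r,1)$ and a run for $(g_r,2)$. Let $\vartheta_j$ be the product of the two results.
\item[(b)] For each $x\in S$, make one stage with these inputs $\vartheta_j$, and impose the relation that $x$ equals its output.
\end{enumerate}
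Let $R_r$ be the normal closure of $R_{r-1}$ and the new relators. We define
$$\Gamma_n=F\Big/\bigcup_r R_r.$$
This definition involves no manifold.

\subsection{The proof of Theorem \ref{main}}

Everything follows from the next statement.

\begin{prop}\label{mainprop}
Let $M$ be a closed connected smooth manifold covered by $n$ discs. There is an open neighborhood $\mathcal W_0$ of the identity in $\Diff(M)$ with the following property. Given nonempty open sets $\mathcal O_1,\mathcal O_2,\ldots\subset\mathcal W_0$, there is a homomorphism $\rho:\Gamma_n\to\Homeo(M)$ such that:
\begin{enumerate}
\item $\rho(z_r)\in\mathcal O_r$ for all $r$.
\item Part \textup{(2)} of Theorem \ref{main} holds.
\item If $M=\mathbf S^1$, then $\rho$ lifts to a homomorphism $\tilde\rho:\Gamma_n\to\Homeo^+(\R)$, and each $\tilde\rho(z_r)$ moves points by less than $1/2$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
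Suppose that $g_r$ is nontrivial in $\Gamma_n$. Then $g_r\notin R_{r-1}$. In each run of round $r$, the element $\tau$ lies in the normal closure of $g_r$. Hence so do the results of the runs, the inputs $\vartheta_j$, and the outputs in (b). These outputs represent all the generators. So every nontrivial element normally generates $\Gamma_n$.

Apply Proposition \ref{mainprop}, letting the $\mathcal O_r$ run through a countable base of $\mathcal W_0$. Then $\rho$ is nontrivial, so $\Gamma_n$ is simple and $\rho$ is faithful. The closure of the image is a group containing $\mathcal W_0$. Therefore it contains all diffeomorphisms smoothly isotopic to the identity. These act transitively, so the action is minimal. The circle is covered by two discs, and $\tilde\rho$ is faithful, so $\Gamma_n$ is left orderable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordim}]
Take a handle decomposition of a closed connected $d$-manifold in which handles of equal index are disjoint. The handles of a given index lie in finitely many disjoint discs, and hence in the interior of one disc. So $d+1$ discs cover the manifold.
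\end{proof}

\begin{proof}[Proof of Corollary \ref{corprod}]
Apply Proposition \ref{mainprop} to each factor. Choose the open sets so that, as $r$ varies, their products run through a base of the product of the sets $\mathcal W_0$. The closure of the diagonal action then contains this product, and hence contains a transitive group. Finally, a sphere is covered by two discs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corqm}]
Let $M=\mathbf S^1$ and $X\subset\mathbf N$. Let the $\mathcal O_r$ with $r$ odd run through a base of $\mathcal W_0$. Let $\mathcal O_{2r}$ consist of maps without fixed points if $r\in X$, and of maps with a hyperbolic fixed point if $r\notin X$. The closure of the lifted action $\tilde\rho_X$ contains all small translations, so this action is minimal. It is not globally contracting, because it commutes with $x\mapsto x+1$. Since $\Gamma_n$ does not surject onto $\mathbf Z$, the trichotomy recalled in the introduction of \cite{HLR} shows that it has type (ii).

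The map $\tilde\rho_X(z_{2r})$ has a fixed point exactly when $r\notin X$. So different sets $X$ give nonconjugate actions. The translation number of $\tilde\rho_X$ is a homogeneous quasimorphism, and it is nonzero on $z_{2r}$ exactly when $r\in X$. A family of continuum many infinite sets $X$ with pairwise finite intersections therefore gives linearly independent quasimorphisms.
\end{proof}

\section{The actions}

It remains to prove Proposition \ref{mainprop}. Every generator other than $s$ will act by a diffeomorphism. The generator $s$ will act by a diffeomorphism followed by a homeomorphism $a$ supported in a disc. We determine $a$ by a contracting system of equations, which grows by finitely many equations at each stage.

\subsection{Preliminaries}

Fix $M$, of dimension $d$, with a Riemannian distance. Write $\Lip(f|X)$ for the Lipschitz constant of $f$ on $X$. Let $U_1,\dots,U_n$ be interiors of discs that cover $M$. If $d\geq2$, the complement of each disc is connected, so we may enlarge the discs to make the $U_c$ share a point. If $d=1$, we take $U_1,U_2$ to be the complements of two disjoint closed arcs, and $U_c=U_1$ for $c>2$.

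Our first tool guarantees that nontrivial elements of the group act nontrivially.

\begin{defn}
A \emph{labelled group} over a group $G$ is a countable group $K\leq\Diff(M)$ with a homomorphism $\ell:K\to G$, which kills every element that is the identity on some nonempty open set. To \emph{enlarge} $K$ is to replace it by a labelled group containing it, with $\ell$ extended.
\end{defn}

A labelled group over $G$ is also a labelled group over every quotient of $G$. Elements of $K$ supported in some $U_c$ have trivial label.

\begin{lem}\label{extend}
Let $\gamma\in G$, let $f\in\Diff(M)$, and let $V\subset M$ be open. Suppose that there is a finite set $\mathcal K\subset\ell^{-1}(\gamma)$ such that, at each point outside $V$, the map $f$ agrees with some element of $\mathcal K$. Then $K$ can be enlarged to contain an element $f'$ with label $\gamma$, equal to $f$ outside $V$, and arbitrarily close to $f$.
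\end{lem}

\begin{proof}
The diffeomorphisms $f'$ equal to $f$ outside $V$ form a Baire space in the $C^\infty$ topology. Consider words
$$W=k_mf'^{\,e_m}\cdots k_1f'^{\,e_1}k_0,\qquad k_i\in K,\quad e_i=\pm1.$$
Call $m$ the length of $W$, and $\ell(k_m)\gamma^{e_m}\cdots\gamma^{e_1}\ell(k_0)$ its label. When $W$ is applied to a point $x$, the letter $f'^{\,e_i}$ moves some point $x_i$ to $f'(x_i)$, or moves $f'(x_i)$ to $x_i$. Call $x$ \emph{regular} for $W$ if $m\geq1$ and $x_1,\dots,x_m$ are distinct points of $V$. This condition is open in both $x$ and $f'$.

Suppose that $x$ is regular and $W(x)=x$. We can destroy this equality by replacing $f'$ with $f'\eta$, where $\eta$ is arbitrarily small, is supported near $x_m$, and moves $x_m$. By Baire's theorem, we may choose $f'$ close to $f$ so that no word fixes a regular point belonging to a given countable dense set.

It suffices to show that a word $W$ which is the identity on a nonempty open set $O$ has trivial label. We use induction on $m$, the case $m=0$ being known. If $m\geq1$, no point of $O$ is regular. So $O$ is covered by finitely many closed sets, each defined by a condition of one of two forms:
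\begin{enumerate}
\item[(i)] $f'(x_i)=k(x_i)$, for a given $i$ and a given $k\in\mathcal K$;
\item[(ii)] $x_i=x_j$, for given $i<j$.
\end{enumerate}
After shrinking $O$, one condition holds throughout. In case (i), replacing $f'^{\,e_i}$ by $k^{e_i}$ shortens $W$, and changes neither its label nor its restriction to $O$.

In case (ii), the subword $W'$ leading from $x_i$ to $x_j$ is the identity on an open set. It is either shorter than $W$, or the conjugate of a shorter word by $f'$. So its label is trivial. Delete $W'$ from $W$, and if $W'\in K$, cancel the resulting pair $f'f'^{-1}$. We get a shorter word with the same label which is the identity on $O$.
\end{proof}

Next comes a labelled version of the usual fragmentation lemma.

\begin{lem}\label{frag}
There is a neighborhood $\mathcal W$ of the identity such that, for every labelled group $K$ and every $e\in\mathcal W\cap\ker\ell$, we can enlarge $K$ so that
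$$e=f_1\cdots f_n,\qquad f_c\in K\cap\Diff(U_c).$$
We may also require that the elements of $\mathcal W$, and the $f_c$, move points by less than $1/(2n+2)$.
\end{lem}

\begin{proof}
Choose smooth functions $\chi_c:M\to[0,1]$, compactly supported in $U_c$, such that the sets $\{\chi_c=1\}$ cover $M$. Put $e_0=e$. Given $e_{c-1}\in\ker\ell$ close to the identity, write $e_{c-1}(x)=\exp_x\xi(x)$ with $\xi$ small. The map $f(x)=\exp_x(\chi_c(x)\xi(x))$ is a diffeomorphism close to the identity. At each point outside
$$V=\{0<\chi_c<1\}\cap\{\xi\neq0\}$$
it agrees with the identity or with $e_{c-1}$. Let $f_c$ be the perturbation of $f$ given by Lemma \ref{extend} with $\gamma=1$, and put $e_c=f_c^{-1}e_{c-1}$. Then $e_c$ fixes every fixed point of $e_{c-1}$ and every point of $\{\chi_c=1\}$. Hence $e_n$ is the identity. All these maps are as close to the identity as we wish if $\mathcal W$ is small.
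\end{proof}

Fix an open neighborhood $\mathcal W_0$ of the identity with $\mathcal W_0\mathcal W_0^{-1}\subset\mathcal W$. Call an element of $K$ \emph{admissible} if it comes with a decomposition $k_1k_2e$ in $K$, where each $k_i$ lies in some $\Diff(U_c)$ and $e\in\mathcal W_0$. Lemma \ref{extend} has two consequences, which we use without further comment. Any element of $\Diff(U_c)$ can be approximated in $K\cap\Diff(U_c)$, after enlarging $K$. Taking $V=M$, any diffeomorphism can likewise be approximated by an element with a prescribed label. In particular, any diffeomorphism of the form $k_1k_2e$ can be approximated by an admissible element with a prescribed label.

Our second tool is a way of solving equations. An \emph{unknown} $\omega$ is a symbol with a disc $X_\omega\subset M$ and a \emph{weight} $\mu(\omega)\in(0,1]$. It stands for a homeomorphism that is the identity outside $X_\omega$.

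\begin{defn}
A \emph{layer} is a finite formal product
$$L=f\cdot\prod_\nu\cj{\phi_\nu}{\omega_\nu^{\pm1}},\qquad f\in\ker\ell,\quad\phi_\nu\in K,$$
where the $\omega_\nu$ are unknowns, and the closed support of $f$ and the discs $\phi_\nu(X_{\omega_\nu})$ are pairwise disjoint. The union of these sets is the \emph{carrier} of $L$. The product over $\nu$ is the \emph{pure part}, and $L$ is \emph{pure} if $f=1$. Put
$$\|L\|=\max_\nu\frac{\Lip(\phi_\nu|X_{\omega_\nu})}{\mu(\omega_\nu)},$$
with $\|L\|=0$ if there are no unknowns. An \emph{equation} for $\omega$ has the form $\omega=L$, where $L$ is a layer carried in $X_\omega$ and $\mu(\omega)\|L\|\leq1/2$. A \emph{system} is a countable set of unknowns, each with at most one equation.
\end{defn}

The factors of a layer commute. Inverses and $K$-conjugates of layers are layers, and so are products of layers with disjoint carriers.

\begin{lem}\label{solve}
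A system in which every unknown has an equation has a solution.
\end{lem}

\begin{proof}
For homeomorphisms $f,f'$, let $D(f,f')$ be the larger of the uniform distances between $f,f'$ and between $f^{-1},f'^{-1}$. Assignments of homeomorphisms to the unknowns form a complete bounded metric space, with distance
$$\sup_\omega\mu(\omega)D(f_\omega,f'_\omega).$$
The factors of a layer have disjoint carriers. So evaluating the right hand sides is a $1/2$-Lipschitz map of this space to itself, and it has a fixed point.
\end{proof}

We can \emph{expand} a layer by replacing each unknown that has an equation with its right hand side. This gives a layer with the same value on every solution, and the carrier of the pure part can only decrease. After $k$ expansions of $\omega$, each factor $\cj{\phi}{\omega'^{\pm1}}$ satisfies
\begin{equation}\label{shrink}
\Lip(\phi|X_{\omega'})\leq
\begin{cases}2^{-k}/\mu(\omega)&\text{if $\omega'$ has an equation},\\ 1/\mu(\omega)&\text{otherwise}.\end{cases}
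\end{equation}

Finally, call a compact set \emph{$\delta$-fine} if all its components have diameter less than $\delta$.

\begin{lem}\label{fine}
Let $Z$ be $\delta$-fine.
\begin{enumerate}
\item Some compact neighborhood of $Z$ is a finite disjoint union of compact sets of diameter less than $\delta$.
\item If $\Lambda$ is compact and totally disconnected, then $Z\cup\Lambda$ is $\delta$-fine.
\end{enumerate}
\end{lem}

\begin{proof}
Each component of $Z$ lies in a relatively clopen subset of diameter less than $\delta$. So $Z$ has a finite partition into such subsets, and thickening them gives (1). For (2), suppose that a nondegenerate continuum in $Z\cup\Lambda$ has a point outside $Z$. Every neighborhood of that point contains a nondegenerate subcontinuum. A small one lies in $\Lambda$, which is impossible.
\end{proof}

\subsection{The proof of Proposition \ref{mainprop}}

We first fix some geometry. Take a disc $\Delta\subset\bigcap_cU_c$, identified with a round ball. In its interior choose disjoint round balls
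$$D_0,\ D_1^+,\ D_1^-,\ \dots,\ D_{12n}^+,\ D_{12n}^-,\ D_\infty,$$
centered on one axis and in this order. Call this family $\mathcal D$. Let $B$ be the smallest round ball containing all of them except $D_\infty$, and $B'$ the smallest containing all except $D_0$. Then $B,B'\subset\Int\Delta$, $B\cap D_\infty=\emptyset$ and $B'\cap D_0=\emptyset$. Choose a smaller ball $P_j\subset\Int D_j^+$ for each $j$.

We use the disc theorem \cite[Chapter 8]{Hirsch}: two orientation preserving embeddings of finitely many disjoint discs into an open ball differ by a compactly supported diffeomorphism, provided that in dimension one they induce the same order. It gives $\kappa\in\Diff(\Int\Delta)$ with
$$\kappa(B)\subset\Int D_0,\qquad \kappa^{-1}(B')\subset\Int D_\infty.$$
We also need maps $\theta_j\in\Diff(U_1)\Diff(U_2)$ satisfying the following open condition.
\begin{itemize}
\item[$(*)$] The map $\theta_j$ sends each ball of $\mathcal D\setminus\{D_j^-\}$ into $\Int D_j^+\setminus P_j$. The map $\theta_j^{-1}$ sends each ball of $\mathcal D\setminus\{D_j^+\}$ into $\Int D_j^-$. On each of these balls the Lipschitz constant is less than $1/2$.
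\end{itemize}
If $d\geq2$, prescribe $\theta_j^{\pm1}$ on these balls to be homotheties onto tiny disjoint balls, and extend inside $\Delta$ by the disc theorem. If $d=1$, take a high power of a north-south diffeomorphism with a hyperbolic sink in $\Int D_j^+\setminus P_j$ and a hyperbolic source in $\Int D_j^-$. It maps the arc $M\setminus U_2\subset U_1$ into $\Delta$. So it agrees near that arc with an element of $\Diff(U_1)$, and hence lies in $\Diff(U_1)\Diff(U_2)$.

Throughout, $G$ denotes the quotient of $F$ by the relations imposed so far, and $K$ is a labelled group over $G$ that we keep enlarging. We begin with $G=F$ and $K=\{1\}$, and choose an admissible $\bar x\in K$ with label $x$ for each $x\in S$.

Let $c(j)\in\{1,\dots,n\}$ be the residue of $j$ modulo $n$. Choose $\bar h_j$ so that
\begin{equation}\label{hcond}
\bar h_j\big(\overline{U_{c(j)}}\big)\subset\Int P_j.
\end{equation}
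This is possible: a small $e\in\mathcal W_0$ pushes $\overline{U_{c(j)}}$ into $U_{c(j)}$, and an element of $\Diff(U_{c(j)})$ then compresses it into $\Int P_j$. Fix $C\geq1$ larger than the Lipschitz constants of $\kappa^{-1}$ and of all the $\bar h_j$.

Given diffeomorphisms $\epsilon,\bar\vartheta_1,\dots,\bar\vartheta_{12n}$, define the following for $I\in\{I_1,I_2,I_3\}$ and $j\in I$:
\begin{equation}\label{aux}
\begin{gathered}
\theta'_j=\cj{\epsilon}{\bar\vartheta_j},\qquad \eta_j=\bar h_j^{-1}[\epsilon,\bar\vartheta_j]\bar h_j,\\
E_I=\prod_{j\in I}\eta_j,\qquad H_j=\Big(\prod_{j'\in I,\ j'<j}\eta_{j'}\Big)\bar h_j^{-1}.
\end{gathered}
\end{equation}
By continuity, there is an open neighborhood $\mathcal V\subset\mathcal W_0$ of the identity such that, whenever $\epsilon\in\mathcal V$ and $\bar\vartheta_j\in\mathcal V\theta_j$ for all $j$:
\begin{itemize}
\item $\theta'_j$ satisfies $(*)$, and $E_I\in\mathcal W_0$;
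\item $H_j^{-1}$ is $C$-Lipschitz and maps $\overline{U_{c(j)}}$ into $P_j$;
\item if $d=1$, the lift of $E_I$ obtained by inserting arbitrary lifts into \eqref{aux} moves points by less than $1/2$.
\end{itemize}
The last lift is well defined because it is a product of conjugates of commutators. Now choose $\bar t_j\in\mathcal V\theta_j$ and $\bar s\in\mathcal V$.

We start with one unknown $a=a_1$, with disc $B$ and weight $1/2$. Every solution of the current system defines a homomorphism $\rho:F\to\Homeo(M)$ by
$$\rho(s)=a\bar s,\qquad \rho(t_j)=\bar t_j,\qquad\rho(h_j)=\bar h_j.$$
Identities involving $\rho$ or unknowns are always meant to hold \emph{for every solution}. They therefore persist when the system is extended. Call $w\in F$ \emph{settled} if $\rho(w)=\bar w$ for some fixed $\bar w\in K$ with label $w$.

Before stage $i$ we shall have a finite system with exactly one unknown $a_i$ lacking an equation. Its disc is $B$, and the following conditions hold.
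\begin{enumerate}
\item[(A$_i$)] The elements $Q_i,p_i$ are settled, and $\epsilon_i=\bar Q_i^{-1}\bar s\,\bar p_i^{-1}\bar Q_i$ lies in $\mathcal V$.
\item[(B$_i$)] We have $\bar Q_i^{-1}a\bar Q_i=o_ia_i$, where $o_i$ is a pure layer carried in $D_\infty$ with $2\mu(a_i)\|o_i\|\leq1$.
\end{enumerate}
For $i=1$ they hold with $o_1=1$. The next lemma says that the output of a stage can be prescribed.

\begin{lem}\label{stage}
Assume \textup{(A$_i$)} and \textup{(B$_i$)}, and assume that the inputs of stage $i$ are settled, with $\bar\vartheta_j\in\mathcal V\theta_j$. Let $f$ be admissible with label $y_i$. Let $L$ be a layer carried in $U_1$ with $4C\mu(a_i)\|L\|\leq1$. Then we can extend $K$ and the system so that \textup{(A$_{i+1}$)} and \textup{(B$_{i+1}$)} hold and
$$\rho(y_i)=Lf.$$
The weight $\mu(a_{i+1})$ can be any positive number less than $\mu(a_i)/4C$.

Moreover, there is a compact totally disconnected set $\Lambda$ with the following property. For any neighborhood $O$ of $\Lambda$, the extension can be chosen so that $a$ equals a layer whose pure part is carried in $O$.
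\end{lem}

\begin{proof}
Put $\lambda=2\mu(a_i)$, and use \eqref{aux} with $\epsilon=\epsilon_i$. Introduce unknowns $b_0,b_j^\pm$ of weight $\lambda$, with discs $D_0,D_j^\pm$. Add the equation $a_i=b_0\prod_jb_j^+b_j^-$. Then
$$\alpha=o_i\,b_0\prod_jb_j^+b_j^-$$
is a layer equal to $\bar Q_i^{-1}a\bar Q_i$, and $\|\alpha\|\leq1/\lambda$. Let $\alpha_j^\pm$ be $\alpha$ with the factor $b_j^\pm$ omitted. Add the equations
\begin{equation}\label{schottky}
b_j^+=\pi_j\cdot\cj{\theta'_j}{\alpha_j^-},\qquad b_j^-=\cj{\theta_j'^{-1}}{\alpha_j^+}.
\end{equation}
Here $\pi_j=H_j^{-1}LH_j$ for $j=8n+1$, the first index of $I_3$. The other $\pi_j$ are elements of $\ker\ell$ supported in $P_j$, to be chosen below. By $(*)$ and the bound on $\|L\|$, these are equations in our sense.

They give $\cj{\theta'_j}{\alpha}=\pi_j^{-1}b_j^+\alpha_j^+=\pi_j^{-1}\alpha$, that is, $[\alpha,\theta'_j]=\pi_j$. Since $\rho(A_i)=\alpha\epsilon$, we have
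$$\rho([A_i,\vartheta_j])=[\alpha,\theta'_j]\,[\epsilon,\bar\vartheta_j]=\pi_j\,[\epsilon,\bar\vartheta_j].$$
Consequently, for each of the three ranges $I$,
\begin{equation}\label{value}
\rho\Big(\prod_{j\in I}\beta_j\Big)=\Big(\prod_{j\in I}\cj{H_j}{\pi_j}\Big)E_I,\qquad \ell(E_I)=\prod_{j\in I}\beta_j.
\end{equation}

\emph{The set $\Lambda$.} At this point only $b_0$ lacks an equation. Expand $a$ a total of $k$ times. The pure part of the result does not depend on the $\pi_j$ still to be chosen. Let $Y(k,\varrho)$ be its carrier, computed with the disc of $b_0$ replaced by the concentric ball of small radius $\varrho$. These compact sets decrease as $k\to\infty$ and $\varrho\to0$. Each is a finite disjoint union of discs, whose diameters tend to zero by \eqref{shrink}. So their intersection $\Lambda$ is totally disconnected. Given $O$, fix $k,\varrho$ with $Y(k,\varrho)\subset O$.

\emph{The next unknown.} Introduce $a_{i+1}$, with disc $B$ and any weight less than $\lambda/8C$. Let $\kappa'\in\Diff(\Int D_0)$ contract $\kappa(B)$ very strongly towards the center of $D_0$. Note that $(\kappa'\kappa)^{-1}=\kappa^{-1}$ on $B'$. Choose an admissible $\bar q$ with label $q_{i+1}$, so close to $\kappa'\kappa$ that:
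\begin{itemize}
\item $\bar q(B)$ lies in the ball of radius $\varrho$, and $\Lip(\bar q|B)\leq\mu(a_{i+1})/2$;
\item $\bar q^{-1}(B')\subset D_\infty$, and $\Lip(\bar q^{-1}|B')\leq C$.
\end{itemize}
Add the equation $b_0=\cj{\bar q}{a_{i+1}}$. Substituting it in the expansion of $a$ proves the last assertion of the lemma. Put
$$o_{i+1}=\bar q^{-1}\Big(o_i\prod_jb_j^+b_j^-\Big)\bar q.$$
This pure layer is carried in $D_\infty$ and has $\|o_{i+1}\|\leq C/\lambda$. Also $\bar q^{-1}\alpha\bar q=o_{i+1}a_{i+1}$. Next choose an admissible $\bar p$ with label $p_{i+1}$, so close to $\bar s$ that
$$(\bar Q_i\bar q)^{-1}\bar s\,\bar p^{-1}(\bar Q_i\bar q)\in\mathcal V.$$

\emph{The remaining $\pi_j$.} Write $f=k_1k_2e$. The element $eE_{I_3}^{-1}$ lies in $\mathcal W$, and its label is trivial by \eqref{value}. By Lemma \ref{frag} it equals $f_1\cdots f_n$ with $f_c\in K\cap\Diff(U_c)$.

As $j$ runs through $I_3$, the index $c(j)$ runs four times through $1,\dots,n$. In the first pass, $\cj{H_j}{\pi_j}=L$ for the first index, and we take the other $\pi_j$ trivial. In the second and third passes, we make one $\cj{H_j}{\pi_j}$ equal to $k_1$, respectively $k_2$, and take the others trivial. In the fourth pass we set $\cj{H_j}{\pi_j}=f_{c(j)}$. These $\pi_j$ are supported in $P_j$ because $H_j^{-1}(U_{c(j)})\subset P_j$. Now \eqref{value} gives
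\begin{equation}\label{final}
\rho(y_i)=L\,k_1k_2\,f_1\cdots f_n\,E_{I_3}=Lf.
\end{equation}
The same procedure on $I_1$ and $I_2$, with no layer, gives $\rho(q_{i+1})=\bar q$ and $\rho(p_{i+1})=\bar p$. This establishes (A$_{i+1}$) and (B$_{i+1}$).
\end{proof}

When the output of an ordinary stage is not needed, we apply Lemma \ref{stage} with $L=1$ and any admissible $f$ with the right label. We call such a stage \emph{idle}. Idle stages let us confine the dependence of a word on the unknowns to a set with small components.

\begin{lem}\label{confine}
Let $w$ be a product of settled elements and $m$ letters $s^{\pm1}$. Let $\Psi\subset\Diff(M)$ be finite, and let $\delta>0$. Then $m$ idle stages can be carried out so that
$$\rho(w)=L_1\cdots L_m\,f.$$
Here $f\in K$ has label $w$, the $L_\nu$ are pure layers, and the union $Z$ of their carriers is such that $\bigcup_{\psi\in\Psi}\psi(Z)$ is $\delta$-fine.
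\end{lem}

\begin{proof}
Read $w$ from left to right, absorbing settled factors into $f$. Recall that $\rho(s)=a\bar s$ and $\rho(s^{-1})=\bar s^{-1}a^{-1}$. So at the $\nu$-th letter $s^{\pm1}$ we meet an expression
$$L_1\cdots L_{\nu-1}\,f'\,a^{\pm1},$$
with $f'\in K$ already determined. Let $Z'$ be the union of the carriers so far, and let $\Lambda$ be given by Lemma \ref{stage} for the next idle stage. By Lemma \ref{fine}, the set $\bigcup_\psi\psi(Z'\cup f'(O))$ is $\delta$-fine for some compact neighborhood $O$ of $\Lambda$.

Carry out the stage for this $O$. Then $a^{\pm1}=L'f''$, where $L'$ is pure and carried in $O$, and $f''\in\ker\ell$. Put $L_\nu=\cj{f'}{L'}$, and continue with $f'f''$ in place of $f'$.
\end{proof}

We now show that the result of a run can be made to act as a diffeomorphism, and that we can prescribe it approximately.

\begin{lem}\label{run}
Let $g\in F$ be nontrivial in $G$, let $c\in\{1,2\}$, and let $\mathcal N\subset\Diff(M)$ be an open set meeting $\Diff(U_c)$. Then a run for $(g,c)$ can be carried out so that its result $v$ is settled and $\bar v\in\mathcal N$.
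\end{lem}

\begin{proof}
We use the notation of Definition \ref{rundef}.

\emph{Step 1: a displaced disc.} Use the first $m$ stages to apply Lemma \ref{confine} to $g^{-1}$, with $\Psi=\{1\}$ and $\delta$ less than the diameter of $U_1$. Then $\rho(g)$ agrees, on the nonempty open set $U_1\setminus Z$, with an element $\gamma\in K$ labelled $g$. This label is nontrivial, so $\gamma$ is not the identity on any nonempty open set. Choose a disc $D\subset U_1\setminus Z$ with $\gamma(D)\cap D=\emptyset$.

\emph{Step 2: a contraction.} Choose $\kappa_0\in\Diff(\Int\Delta)$ with $\kappa_0(B)\subset\Int D_0$ and $\Lip(\kappa_0|B)<1/2$. Choose $u_0\in\Diff(U_1)$ with $u_0(\Delta)\subset\Int D$, and put $u_0'=\cj{u_0}{\kappa_0}$. This map is supported in $\Int D$, so
$$u_0^{-1}\gamma^{-1}u_0'^{-1}\gamma\,u_0'u_0=\kappa_0\quad\text{on }\Delta.$$
Use the next two stages to settle $u,u'$ at admissible elements very close to $u_0,u_0'$. When $\rho(\tau)$ is evaluated on $\Delta$, the map $\rho(g)$ is applied only inside $D$, and $\rho(g)^{-1}$ only inside $\gamma(D)$. Hence $\rho(\tau)$ agrees on $\Delta$ with
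$$T_1=\bar u^{-1}\gamma^{-1}\bar u'^{-1}\gamma\,\bar u'\bar u\in K.$$
If the approximations are good enough, $T_1(B)\subset\Int D_0$ and $\Lip(T_1|B)<1/2$.

\emph{Step 3: the error terms.} Use the next $2m$ stages to apply Lemma \ref{confine} to $\tau$. Take $\Psi=\{\bar h_1^{-1},\dots,\bar h_n^{-1}\}$, and let $\delta$ be a Lebesgue number of the cover $\{U_l\}$. We get
$$T:=\rho(\tau)=\Sigma T_0,$$
where $T_0\in K$ has label $\tau$ and $\Sigma$ is a product of $2m$ pure layers. By Lemma \ref{fine}, there are disjoint compact sets $Z_l\subset U_l$, for $1\leq l\leq n$, whose union is a neighborhood of the images under $\Psi$ of the carriers of these layers.

For $0\leq l\leq n$ and $1\leq\nu\leq m'$, choose $\epsilon_{l,\nu}\in K\cap\mathcal W_0$ very close to the identity, labelled by the $\nu$-th factor of $w_l$. Put $\epsilon^{(l)}=\epsilon_{l,1}\cdots\epsilon_{l,m'}$. Then $T^{(l)}=\epsilon^{(l)}T_1(\epsilon^{(l)})^{-1}$ still maps $B$ into $D_0$ with Lipschitz constant less than $1/2$. It agrees on $B$ with $\epsilon^{(l)}T(\epsilon^{(l)})^{-1}$.

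Let $\pi_{l,\nu}$ be layers carried in $P_{j_l}$, to be chosen in Step 4. Introduce unknowns $\omega_{l,\nu}$ with disc $B$ and equations
$$\omega_{l,\nu}=\pi_{l,\nu}\cdot\cj{T^{(l)}}{\omega_{l,\nu}}.$$
These are equations in our sense if the new weights are small enough. Put $\omega_l=\prod_\nu\omega_{l,\nu}$ and $\Pi_l=\prod_\nu\pi_{l,\nu}$. Since $P_{j_l}$ and $D_0$ are disjoint, we have $\omega_l=\Pi_l\cdot\cj{T^{(l)}}{\omega_l}$, that is, $[\omega_l,T^{(l)}]=\Pi_l$.

Once the $\pi_{l,\nu}$ are chosen, we use one idle stage to make the current weight $\mu(a_i)$ very small. In the last $(n+1)m'$ stages we can then apply Lemma \ref{stage} with $f=\epsilon_{l,\nu}$, and with $L$ the conjugate of $\omega_{l,\nu}$ by $(\epsilon_{l,1}\cdots\epsilon_{l,\nu-1})^{-1}$. This yields $\rho(w_l)=\omega_l\epsilon^{(l)}$. As $\omega_l$ is supported in $B$, we obtain
$$\rho([w_l,\tau])=[\omega_l,T^{(l)}]\,[\epsilon^{(l)},T]=\Pi_l\cdot\cj{\epsilon^{(l)}}{\Sigma}\cdot\cj{\zeta_l}{\Sigma^{-1}}\cdot\zeta_l,$$
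where $\zeta_l=[\epsilon^{(l)},T_0]\in K$. Insert this in the definition of $v$, and move the conjugates of the $\zeta_l$ to the right. We get
\begin{equation}\label{vvalue}
\rho(v)=\Big(\prod_{l=0}^n\cj{\Phi_l}{\Pi_l}\cdot J_l\Big)E,\qquad E=\prod_{l=0}^n\bar h_{j_l}^{-1}\zeta_l\bar h_{j_l}.
\end{equation}
Here $\Phi_l\in K$, each $J_l$ is a product of $4m$ pure layers, and $E\in K$ has label $v$. None of $\Phi_l,J_l,E$ depends on the $\pi_{l,\nu}$.

Fix $k_0\in K\cap\Diff(U_c)\cap\mathcal N$ before choosing the $\epsilon_{l,\nu}$. As the $\epsilon_{l,\nu}$ tend to the identity, so does $E$. At the same time $\Phi_l$, and the maps conjugating $\Sigma^{\pm1}$ in $J_l$, tend to $\bar h_{j_l}^{-1}$. Using \eqref{hcond}, we may therefore assume that:
\begin{itemize}
\item $k_0E\in\mathcal N$;
\item $\Phi_l^{-1}(U_{j_l})\subset P_{j_l}$;
\item all layers of all the $J_l$ are carried in $Z_1\cup\dots\cup Z_n$.
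\end{itemize}

\emph{Step 4: cancelling the errors.} Each factor of a pure layer has connected carrier. So $J_l=J_{l,1}\cdots J_{l,n}$, where $J_{l,l'}$ is a product of $4m$ pure layers carried in $Z_{l'}$. For $1\leq l\leq n$, put
$$\Xi_l=(J_{0,l}\cdots J_{l-1,l})^{-1}(J_{l,l}\cdots J_{n,l})^{-1}.$$
This is a product of fewer than $m'$ layers carried in $Z_l\subset U_l$. We can thus choose the $\pi_{l,\nu}$ so that $\cj{\Phi_0}{\Pi_0}=k_0$, and $\cj{\Phi_l}{\Pi_l}=\Xi_l$ for $l\geq1$. The product $J_0\,\Xi_1J_1\cdots\Xi_nJ_n$ is the identity on each $Z_l$, and hence everywhere. By \eqref{vvalue}, $\rho(v)=k_0E$. This element lies in $\mathcal N$ and has label $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
We carry out the rounds in order. In the first stage of round $r$, apply Lemma \ref{stage} with $L=1$ and with an element $f=e\in\mathcal O_r$ labelled $z_r$. This gives (1).

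Suppose that $g_r\notin R_{r-1}$. During part (a) of the round we have $G=F/R_{r-1}$, so Lemma \ref{run} applies. Since $\theta_j\in\Diff(U_1)\Diff(U_2)$, we can settle each $\vartheta_j$ at an element of $\mathcal V\theta_j$.

Now let $i$ be the stage of part (b) belonging to $x\in S$. Pass to the quotient of $G$ by the relation $x=y_i$, so that $\bar x$ has label $y_i$. Apply Lemma \ref{stage} with $f=\bar x$, taking $L=a$ if $x=s$ and $L=1$ otherwise. The bound on $\|L\|$ holds because $\|a\|=2$ and $\mu(a_i)<1/8C$ for $i\geq2$. We obtain $\rho(y_i)=\rho(x)$.

In the union of all the systems, every unknown has an equation. Take a solution, by Lemma \ref{solve}. It solves each finite system, so $\rho$ satisfies all the relations and descends to $\Gamma_n$. The union of the groups $K$ is a labelled group over $\Gamma_n$.

To prove (2), expand $a$ repeatedly. By \eqref{shrink}, the carriers of the pure parts decrease to a compact totally disconnected set. Near any point outside this set, $a^{\pm1}$ agrees with an element of $\ker\ell$. So, outside a finite union of homeomorphic images of this set, $\rho(g)$ agrees locally with elements of $K$ labelled $g$. This union is compact and totally disconnected, and in particular nowhere dense. If $\rho(g)$ is the identity on a nonempty open set, then some element labelled $g$ is too, and hence $g=1$.

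Finally, let $M=\mathbf S^1$. For a homeomorphism supported in some $U_c$, let a tilde denote its lift with fixed points. For an element of $\mathcal W$, let it denote the lift that moves points by less than $1/2$. The two agree when both apply. For $x\in S$, use the fixed decomposition $\bar x=k_1k_2e$ to define $\tilde\rho(x)=\tilde k_1\tilde k_2\tilde e$, multiplied on the left by $\tilde a$ if $x=s$. This defines $\tilde\rho$ on $F$.

We repeat the computation in Lemma \ref{stage} with lifts, recalling that commutators and conjugations do not depend on the lifts used to form them. The maps $\alpha$ and $\cj{\theta'_j}{\alpha}=\pi_j^{-1}\alpha$ are both supported in $\Delta$. So the lifted commutator $[\alpha,\theta'_j]$ has fixed points, and therefore equals $\tilde\pi_j$. By the choice of $\mathcal V$, equation \eqref{final} lifts to
$$\tilde\rho(y_i)=\tilde L\,\tilde k_1\tilde k_2\,\tilde f_1\cdots\tilde f_n\,\tilde E_{I_3}=\tilde L\,\tilde k_1\tilde k_2\,\tilde e.$$
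The second equality holds because $\tilde f_1\cdots\tilde f_n\tilde E_{I_3}$ is a lift of $e$, and each of its $n+1$ factors moves points by less than $1/(2n+2)$. For a stage of part (b), this says that $\tilde\rho(y_i)=\tilde\rho(x)$. Hence $\tilde\rho$ descends to $\Gamma_n$. For the first stage of round $r$, it says that $\tilde\rho(z_r)=\tilde e$. This proves (3).
\end{proof}

\end{document}
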